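\documentclass[a4paper,12pt,oneside]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title[Harmonic gradients and closed forms]{The F. and M. Riesz theorem for harmonic gradients and the Fefferman--Stein decomposition with closed forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the exact regularity, in the scale of Hardy--Lorentz spaces, of the normal component of a measure on $\R^n$ that annihilates the harmonic gradients of the upper half-space. For $n=1$ it lies in $\cH^1$, by the theorem of F. and M. Riesz. For $n\geq2$ we prove that it lies in $\cH^{1,2}$ and that the exponent $2$ cannot be lowered. As a consequence, Nehari's theorem fails for bounded harmonic gradients, and the bounded vector field in the Fefferman--Stein decomposition of a $BMO$ function cannot be chosen closed. For $n\geq3$ we show that no finite family of smooth homogeneous multipliers produces all closed $1$-forms in $BMO$ from bounded closed ones.
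\end{abstract}
\maketitle

\section{Introduction}

Let $P_t$ be the Poisson kernel of $\R^{n+1}_+$. For a finite measure $f$ on $\R^n$ we put
$$\cN f(x):=\sup_{|y-x|<t}|P_t*f(y)|.$$
The measure $f$ belongs to the Hardy space $\cH^1(\R^n)$ when $\cN f$ is integrable \cite{FS}. More generally, it belongs to the Hardy--Lorentz space $\cH^{1,q}(\R^n)$ of \cite{FRS} when $\cN f$ is in the Lorentz space $L^{1,q}$, whose quasi-norm we take to be
$$\|g\|_{1,q}:=\big\|(d_k(g))_{k\in\mathbb Z}\big\|_{\ell^q},\qquad d_k(g):=2^k\,|\{|g|>2^k\}|.$$
These spaces increase with $q$. The value $q=1$ gives $\cH^1$, while every finite measure is in $\cH^{1,\infty}$.

On the line, three classical facts are closely tied by duality (see \cite{G}). A measure that annihilates analytic functions is in $\cH^1$ (F. and M. Riesz). The uniform distance from a real bounded function to the bounded analytic functions is comparable to its $BMO$ norm (Nehari, Fefferman). Every $BMO$ function is the sum of a bounded function and the Hilbert transform of a bounded function. The last fact was extended to $\R^n$ by Fefferman and Stein \cite{FS}. With $\Lambda=(-\Delta)^{1/2}$ and $R_j=\partial_j\Lambda^{-1}$, every $b\in BMO(\R^n)$ is of the form
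\begin{equation}\label{FS}
b=g+\sum_{j=1}^nR_jG_j,\qquad g,G_1,\dots,G_n\in L^\infty(\R^n).
\end{equation}
Janson \cite{J} and Uchiyama \cite{U} then found all the finite families of smooth homogeneous multipliers that can replace $(I,R_1,\dots,R_n)$ here.

\smallskip

In the theory of Stein and Weiss \cite{SW}, analytic functions are replaced by gradients of harmonic functions $U$ in $\R^{n+1}_+$. We write their boundary values as $(-\partial_tU,\nabla_xU)$, with the outer normal component first, and call $\cH^\infty$ the space of boundary values of bounded harmonic gradients. The tangential component is a \emph{closed} $1$-form. This is no condition when $n=1$. When $n\geq2$ it is a real constraint, which \eqref{FS} does not take into account. So the question is whether the three facts above survive for harmonic gradients.

A finite $\R^{n+1}$-valued measure $X=(f,F)$ on $\R^n$ will be called \emph{annihilating} if $\int\Lambda u\,df+\int\nabla u\cdot dF=0$ for all Schwartz functions $u$, that is, if
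\begin{equation}\label{ann}
\Lambda f=\dv F.
\end{equation}
We call $f$ its normal component. Smooth annihilators of harmonic fields were described by Gustafsson and Khavinson \cite{GK} in bounded domains, and annihilating measures were studied by Malinnikova \cite{M}. They also appear in inverse problems, as magnetizations that are silent on one side of a surface. In $L^p$, $1<p<\infty$, they are described by the Hardy--Hodge decomposition \cite{BHLSW,BDQ,BGK}: with $R=(R_1,\dots,R_n)$, one writes
$$(f,F)=(f,-Rf)+(0,F+Rf),$$
where the first term is a harmonic gradient and the second is tangential and divergence free. This relies on the boundedness of the Riesz transforms and gives no information in $L^1$ or $L^\infty$. The tangential component of an annihilating measure can be singular, since it can be any divergence free measure. The problem is whether the normal component is in $\cH^1$ and, if not, what replaces $\cH^1$. To our knowledge it has remained open. Our main result is the following.

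\begin{thm}\label{main1}
Let $n\geq2$.
\begin{enumerate}
\item The normal component $f$ of an annihilating measure $X$ is an integrable function that belongs to $\cH^{1,2}(\R^n)$, and
$$\|\cN f\|_{1,2}\leq C\|X\|.$$
\item There is an integrable annihilating field whose normal component belongs to none of the spaces $\cH^{1,q}(\R^n)$, $1\leq q<2$. In particular it is not in $\cH^1(\R^n)$.
\end{enumerate}
\end{thm}

Here $\|X\|$ is the total variation. We do not claim the absolute continuity of $f$ as new: see \cite{M} for results of this kind, and \cite{DR} for the structure of singular parts under differential constraints. The new points are the estimate and its optimality.

The other two classical facts fail as well. In the next statement, a \emph{regular multiplier} is an operator that preserves real functions and whose symbol is homogeneous of degree $0$ and smooth away from the origin. It acts on forms coefficient by coefficient. The space $VMO$ is the closure of $C_c^\infty$ in $BMO$, and identities in $BMO$ are meant modulo constants.

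\begin{thm}\label{main2}
\begin{enumerate}
\item Let $n\geq2$. Then
$$\sup\big\{\dist_{L^\infty}\big((b,0),\cH^\infty\big):\ b\in C_c^\infty(\R^n),\ \|b\|_{BMO}\leq1\big\}=\infty.$$
\item Let $n\geq2$. There is $b\in VMO(\R^n)$ that has no decomposition \eqref{FS} in which the form $\sum_jG_jdx_j$ is closed.
\item Let $n\geq3$ and let $T_1,\dots,T_m$ be regular multipliers. There is a closed $1$-form with coefficients in $BMO(\R^n)$ that is not of the form $\sum_jT_j\omega_j$ with $\omega_1,\dots,\omega_m$ bounded closed $1$-forms.
\end{enumerate}
\end{thm}

The atomic decomposition and the duality of $\cH^1$ do extend to closed forms \cite{LM}. The last statement shows that Uchiyama's theorem does not, for any choice of operators. We do not know whether this last statement holds for $n=2$.

\smallskip

The proof of the estimate starts as in \cite{FS}, by bounding the area function with the help of a weighted Green formula. There the Cauchy--Riemann equations give a pointwise inequality, which is not available here. We use instead a div-curl cancellation in the spirit of \cite{CLMS}: on each horizontal hyperplane, a divergence free field is tested against the gradient of a function built from $\log(P_t*|X|)$. The main step is to choose the scale at which this logarithm is normalized according to the size of the normal component.

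The counterexamples come from martingales that are realized by fast oscillations. This is a well-known method; see \cite{J,Bo}, and the proof of Ornstein's non-inequality in \cite{CFM}. As in Nash's construction \cite{N}, we gain a square root by making each increment orthogonal to the current value.

\smallskip

Section 2 contains the prerequisites and the weighted area estimate, from which we deduce the first part of Theorem \ref{main1} in Section 3. The examples are built in Section 4, and Theorem \ref{main2} is obtained by duality in Section 5.

The letters $c$, $C$ stand for positive constants that depend on $n$ and on the multipliers, if any. The notation $A\lesssim B$ means $A\leq CB$. On $\R^{n+1}_+$, the symbol $\nabla$ is the gradient in all the variables, while $\nabla_x$ and $\dv$ act on $x$ only.

\section{Prerequisites and the area estimate}

\subsection{Prerequisites on maximal functions}
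We will use the bounds
\begin{equation}\label{kernel}
|\nabla^jP_t|\lesssim t^{-j}P_t,\qquad j=1,2,
\end{equation}
and, for a finite measure $\mu$,
\begin{equation}\label{weak}
\lambda|\{\cN\mu>\lambda\}|\lesssim\|\mu\|,\qquad \cN\mu(x)\lesssim\|\mu\|\dist(x,\operatorname{supp}\mu)^{-n}.
\end{equation}
The area function of a finite measure $f$ is defined by
$$Sf(x)^2:=\iint_{|y-x|<t}|\nabla(P_t*f)(y)|^2\,t^{1-n}\,dy\,dt.$$
We need the following special case of a theorem of Burkholder and Gundy.

\begin{prop}[\cite{BG}, Theorem 1]\label{BG}
Let $\Phi(r)=\min(r^2,r^{1/2})$. For every finite measure $f$ on $\R^n$,
$$\int\Phi(\cN f)\,dx\lesssim\int\Phi(Sf)\,dx.$$
\end{prop}

Lower bounds will come from a variant of Stein's reverse weak type inequality \cite{S}.

\begin{lem}\label{reverse}
Let $f,\mu,\rho,\kappa$ be finite real measures with $\mu\geq0$ and $f\geq\mu+\rho+\kappa$. Write $\mu=g\,dx+\mu_s$, with $\mu_s$ singular. If $\lambda>0$ and $\cN\kappa\leq\lambda$ on $\{\cN\mu>3\lambda\}$, then
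$$\lambda|\{\cN f>\lambda\}|\geq c\Big(\|\mu_s\|+\int_{\{g>C_0\lambda\}}g\,dx\Big)-C\|\rho\|,$$
where $C_0$ depends only on $n$.
\end{lem}

\begin{proof}
Choose $C_0$ so that $\cN\mu>3\lambda$ on every cube $Q$ with $\mu(Q)>C_0\lambda|Q|$. The maximal dyadic cubes with this property satisfy $\mu(Q)\leq2^nC_0\lambda|Q|$. They carry $\mu_s$ and cover almost all of $\{g>C_0\lambda\}$. Hence $\lambda|\{\cN\mu>3\lambda\}|$ is at least the first term on the right. Since $\cN\mu\leq\cN f+\cN\rho+\cN\kappa$, this set is contained in $\{\cN f>\lambda\}\cup\{\cN\rho>\lambda\}$. We conclude with \eqref{weak}.
\end{proof}

\subsection{The normalized Poisson integral}
Until the end of this section, $X=(f,F)$ is an annihilating measure with $\|X\|=1$. We use the same letters for the Poisson integrals of $f$ and $F$. Then \eqref{ann} reads
\begin{equation}\label{divfree}
\partial_tf+\dv F=0\qquad\text{in }\R^{n+1}_+.
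\end{equation}
Let $h(x,t):=P_t*|X|(x)$. It is positive and harmonic, and $\int h(x,t)dx=1$ for all $t$. Our aim is the following estimate.

\begin{thm}\label{area}
One has $\displaystyle\iint_{\R^{n+1}_+}\frac{|\nabla f|^2}{h}\,t\,dx\,dt\leq C$.
\end{thm}

Let us set
$$\nu=(v,w):=\Big(\frac fh,\frac Fh\Big),\quad\alpha:=\frac{t|\nabla h|}h,\quad\beta:=t|\nabla\nu|,\quad d\sigma:=h\,\frac{dx\,dt}t.$$
We have $|\nu|\leq1$, and $\alpha$, $\beta$ are bounded because of \eqref{kernel}. The $\sigma$-measure of a strip $\{t_0<t<t_1\}$ is $\log(t_1/t_0)$. The first lemma is classical and does not use \eqref{divfree}.

\begin{lem}\label{beta}
One has $\int\beta^2d\sigma\leq1/2$.
\end{lem}

\begin{proof}
As $h$ and $h\nu$ are harmonic, $h\Delta\nu+2\nabla h\cdot\nabla\nu=0$, so that $\Delta(h|\nu|^2)=2h|\nabla\nu|^2$. The derivatives of order $j\leq2$ of $h|\nu|^2$ are bounded by $Ct^{-j}h$. Hence $E(t):=\int h|\nu|^2dx$ satisfies $E''(t)=2\int h|\nabla\nu|^2dx$. This function is convex on $(0,\infty)$, with values in $[0,1]$. Therefore $E'$ tends to $0$ at infinity, and $\int_0^\infty tE''(t)dt=-\int_0^\infty E'(t)dt\leq1$.
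\end{proof}

Next we compare two heights. For $K\geq2$ and a function $g$ on $\R^{n+1}_+$, let
$$A_Kg(x,t):=\int P_{(K-1)t}(x-y)\,g(y,Kt)\,dy.$$
By the semigroup property, for $g\geq0$,
\begin{equation}\label{marginal}
\int A_Kg(x,t)\,h(x,t)\,dx=\int g(y,Kt)\,h(y,Kt)\,dy.
\end{equation}

\begin{lem}\label{twoscale}
Let $\chi$ be nondecreasing and $1$-Lipschitz on $[-1,1]$, with $\chi(0)=0$, and let
$$D_{\chi,K}(x,t)^2:=\int P_{(K-1)t}(x-y)\,\big|\chi(v(y,Kt))-\chi(v(x,t))\big|^2dy.$$
Then $\int D_{\chi,K}^2\,d\sigma\leq2\|\chi\|_\infty\log K$.
\end{lem}

\begin{proof}
Let $\Theta(r)=\int_0^r\chi$, so that $0\leq\Theta\leq\|\chi\|_\infty$ on $[-1,1]$. The assumptions on $\chi$ give
$$\tfrac12(\chi(p)-\chi(q))^2\leq\int_q^p(\chi(r)-\chi(q))\,dr=\Theta(p)-\Theta(q)-\chi(q)(p-q).$$
Take $p=v(x,t)$, $q=v(y,Kt)$ and integrate against $P_{(K-1)t}(x-y)h(x,t)\,dx\,dy$. The last term contributes nothing, since
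$$\int P_{(K-1)t}(x-y)\,h(x,t)\,\big(v(x,t)-v(y,Kt)\big)dx=f(y,Kt)-f(y,Kt)=0.$$
With $E_\chi(t):=\int\Theta(v)h\,dx\in[0,\|\chi\|_\infty]$, we obtain
$$\int D_{\chi,K}^2\,h\,dx\leq2\big(E_\chi(t)-E_\chi(Kt)\big).$$
The integral of the right hand side against $dt/t$ over $(t_0,t_1)$ is at most $2\int_{t_0}^{Kt_0}E_\chi(t)\,dt/t\leq2\|\chi\|_\infty\log K$.
\end{proof}

\subsection{A div-curl identity}
We now use \eqref{divfree}. Let
$$V:=\nabla_xf-\partial_tF,\qquad\ell:=\log h,\qquad\Gamma:=\frac{t^2}h\,V\cdot\nabla_x\ell.$$

\begin{lem}\label{divcurl}
One has $\dv V=0$, and
\begin{equation}\label{V}
t|V|\lesssim h(\alpha+\beta),\qquad|\Gamma-v\alpha^2|\lesssim\alpha\beta.
\end{equation}
\end{lem}

\begin{proof}
By \eqref{divfree}, $\dv V=\Delta_xf+\partial_t^2f=0$. The first inequality follows from
$$V=v\nabla_xh-w\,\partial_th+h(\nabla_xv-\partial_tw).$$
Equation \eqref{divfree} may also be written $-w\cdot\nabla_xh=v\,\partial_th+h(\partial_tv+\dv w)$. Consequently
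$$V\cdot\nabla_xh=v|\nabla h|^2+h\big[\nabla_xh\cdot(\nabla_xv-\partial_tw)+\partial_th\,(\partial_tv+\dv w)\big],$$
which gives the second one.
\end{proof}

Since $V(\cdot,t)$ is integrable and divergence free, cutting off at infinity shows that
\begin{equation}\label{test}
\int V(x,t)\cdot\nabla\psi(x)\,dx=0
\end{equation}
for every bounded Lipschitz function $\psi$ on $\R^n$. We will take for $\psi$ the product of a smoothed version of $v$ with $\ell-A_K\ell$. The second factor satisfies
\begin{equation}\label{logK}
|\ell-A_K\ell|\lesssim\log K.
\end{equation}
Indeed $t|\nabla\ell|\lesssim1$. Joining $(x,t)$ to $(y,Kt)$ by two vertical segments and a horizontal one at height $Kt+|x-y|$, we find that
$$|\ell(x,t)-\ell(y,Kt)|\lesssim\log K+\log\Big(2+\frac{|x-y|}{Kt}\Big),$$
and the last term has a bounded integral against $P_{(K-1)t}(x-y)dy$.

\subsection{Proof of the area estimate}
Since $t|\nabla f|\leq h(|v|\alpha+\beta)$, Theorem \ref{area} follows from Lemma \ref{beta} once we have a bound for $\int v^2\alpha^2d\sigma$. Fix $0<t_0<t_1$, let $\sigma'$ be the restriction of $\sigma$ to $\{t_0<t<t_1\}$, and put
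$$J:=\int v^2\alpha^2\,d\sigma'<\infty.$$
We have to bound $J$ independently of $t_0$ and $t_1$.

For $m\geq1$, let $\chi_m$ be the odd function on $[-1,1]$ given by
$$\chi_m(r)=\min\big((r-2^{-m})^+,2^{-m}\big),\qquad0\leq r\leq1.$$
It is nondecreasing and $1$-Lipschitz, $\|\chi_m\|_\infty=2^{-m}$, and $\sum_m\chi_m(r)=r$. Let $L\geq2$ be a constant to be chosen, and
$$K_m:=4^mL,\qquad a_m:=A_{K_m}(\chi_m(v)).$$

\begin{lem}\label{oneterm}
With a constant independent of $m$, $L$, $t_0$ and $t_1$,
$$\Big|\int a_m\Gamma\,d\sigma'\Big|\lesssim\frac{2^m\log K_m}{K_m}\,(J+\log K_m).$$
\end{lem}

\begin{proof}
Write $K=K_m$ and $A=A_K$. Let $D$ be the function $D_{\chi,K}$ of Lemma \ref{twoscale} for $\chi(r)=r$. As $A$ commutes with $\nabla_x$,
$$t|\nabla_xA\ell|\leq K^{-1}A\alpha,\qquad t|\nabla_xa_m|\leq K^{-1}A\big(\one_{\{|v|\geq2^{-m}\}}\beta\big)\leq2^mK^{-1}A(|v|\beta).$$
For each $t$ we may apply \eqref{test} to $\psi=a_m(\ell-A\ell)$. We multiply by $t^2$, integrate against $dt/t$, and use \eqref{V} and \eqref{logK}. This gives
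\begin{equation}\label{errors}
\Big|\int a_m\Gamma\,d\sigma'\Big|\lesssim\frac1K\int\Big(|a_m|\,A\alpha+2^m\log K\;A(|v|\beta)\Big)(\alpha+\beta)\,d\sigma'.
\end{equation}
Let $B:=A(\beta^2)^{1/2}$ and $Z:=A(v^2\alpha^2)^{1/2}$. Since $|\chi_m(r)|\leq2^mr^2$, and since $\alpha$ is bounded, the Cauchy--Schwarz inequality gives the pointwise bounds
$$|a_m|\leq2^{m+1}(v^2+D^2),\qquad|v|\,A\alpha\lesssim Z+D,\qquad A(|v|\beta)\leq(|v|+D)B.$$
Recalling that $v$, $\alpha$ and $\beta$ are bounded, we deduce that
\begin{align*}
|a_m|\,(A\alpha)(\alpha+\beta)&\lesssim2^m\big[(Z+D)(|v|\alpha+\beta)+D^2\big],\\
A(|v|\beta)(\alpha+\beta)&\lesssim B\,(|v|\alpha+\beta+D).
\end{align*}
So the right hand side of \eqref{errors} is at most
$$C\,\frac{2^m\log K}K\int\big(v^2\alpha^2+Z^2+\beta^2+B^2+D^2\big)\,d\sigma'.$$
By Lemma \ref{beta} and \eqref{marginal}, the integrals of $\beta^2$ and $B^2$ are at most $1/2$. By Lemma \ref{twoscale}, that of $D^2$ is at most $2\log K$. Finally, by \eqref{marginal},
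$$\int Z^2d\sigma'=\int_{\{Kt_0<t<Kt_1\}}v^2\alpha^2\,d\sigma\leq J+C\log K.\qedhere$$
\end{proof}

It remains to sum over $m$. The series $a:=\sum_ma_m$ converges uniformly, $\Gamma$ is bounded and $\sigma'$ is finite. Hence
\begin{equation}\label{upper}
\Big|\int a\Gamma\,d\sigma'\Big|\leq C\,\frac{\log L}L\,J+C.
\end{equation}
On the other hand $a=v+e$, where $e=\sum_m(a_m-\chi_m(v))$. We have $|a_m-\chi_m(v)|\leq D_{\chi_m,K_m}$, so that Lemma \ref{twoscale} gives
$$\|e\|_{L^2(\sigma)}\leq\sum_m\big(2^{1-m}\log K_m\big)^{1/2}\lesssim(\log L)^{1/2}.$$
By \eqref{V} and the boundedness of $\alpha$,
$$a\Gamma\geq v^2\alpha^2-C|v|\alpha\,(\beta+|e|)-C|e|\beta.$$
We integrate this inequality and compare it with \eqref{upper}:
$$J\leq C\,\frac{\log L}L\,J+C(\log L)^{1/2}\,(J^{1/2}+1).$$
Taking $L$ large, depending only on $n$, we get $J\leq C$. Theorem \ref{area} is proved.

\section{Generalized F. and M. Riesz theorem}

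\begin{proof}[Proof of Theorem \ref{main1} (1)]
We may assume that $\|X\|=1$ and keep the notation of Section 2. Let
$$g(x):=\iint_{|y-x|<t}\frac{|\nabla f(y,t)|^2}{h(y,t)}\,t^{1-n}\,dy\,dt.$$
By Theorem \ref{area} and Fubini's theorem, $\|g\|_{L^1}\lesssim1$. Moreover $(Sf)^2\leq g\;\cN|X|$. Denoting decreasing rearrangements by a star and using \eqref{weak}, we get
$$(Sf)^*(2s)^2\leq g^*(s)\,(\cN|X|)^*(s)\lesssim g^*(s)/s.$$
The usual expression of the Lorentz quasi-norm then yields
$$\|Sf\|_{1,2}^2\lesssim\int_0^\infty s\,(Sf)^*(s)^2ds\lesssim\int_0^\infty g^*(s)\,ds\lesssim1.$$
Proposition \ref{BG}, applied to $2^{-k}f$, gives
$$d_k(\cN f)\lesssim2^k\int\Phi(2^{-k}Sf)\,dx\lesssim\sum_{j\in\mathbb Z}\min(2^j,2^{-j/2})\,d_{k+j}(Sf).$$
By Young's inequality in $\ell^2(\mathbb Z)$, we conclude that $\|\cN f\|_{1,2}\lesssim1$.

In particular $d_k(\cN f)\to0$ as $k\to+\infty$. Suppose that $f$ is not absolutely continuous. After changing the sign of $X$ if necessary, we find a compact null set $E$ such that $\mu:=\one_Ef$ is positive and nonzero. Let $O\supset E$ be open, $\rho:=\one_{O\setminus E}f$ and $\kappa:=\one_{O^c}f$. By \eqref{weak}, Lemma \ref{reverse} applies for all large $\lambda$. Thus $\liminf_kd_k(\cN f)\geq c\|\mu\|-C\|\rho\|$. This is positive for a suitable choice of $O$, a contradiction.
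\end{proof}

On the line, a nonnegative normal component is locally in $L\log L$. In higher dimensions we obtain the following.

\begin{cor}
If the normal component $f$ of an annihilating measure is nonnegative in an open set $O$, then $f\log^a(e+f)$ is locally integrable in $O$ for $0<a<1/2$.
\end{cor}

\begin{proof}
Let $E\subset O$ be compact. Lemma \ref{reverse}, with $\mu=\one_Ef$, $\rho=0$ and $\kappa=\one_{O^c}f$, shows that $\int_{E\cap\{f>C_02^k\}}f\,dx\lesssim d_k(\cN f)$ for large $k$. The series $\sum_{k\geq1}k^{a-1}d_k(\cN f)$ converges by the Cauchy--Schwarz inequality.
\end{proof}

\begin{remark}
Theorem \ref{main1} (1) applies to forms of any degree. If $f$ and $F$ are forms whose coefficients are finite measures, and $\Lambda f$ is the differential or the codifferential of $F$, then each coefficient of $f$ satisfies an equation \eqref{ann}.
\end{remark}

\section{Optimality}

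Let $T=(T_1,\dots,T_m)$ be a family of regular multipliers, with symbol $\tau:\R^n\setminus\{0\}\to\mathbb C^m$. We call $\cS_T$ the space of real pairs $X=(f,F)$, with Fourier transform in $C_c^\infty(\R^n\setminus\{0\})$, such that $F$ is an $m\times n$ matrix whose rows satisfy
\begin{equation}\label{system}
\dv F_j=\Lambda T_jf,\qquad j=1,\dots,m.
\end{equation}
When $T$ consists of the identity $I$ alone, these are annihilating fields.

\begin{prop}\label{examples}
Let $N$ be a large integer. There is $X=(f,F)\in\cS_T$ such that
\begin{equation}\label{levels}
d_k(\cN f)\geq c\qquad\text{for }0\leq k\leq cN,
\end{equation}
and
\begin{enumerate}
\item[(I)] $\|X\|_{L^1}\lesssim N^{1/2}$, if $n\geq2$ and $T=I$;
\item[(II)] $\|X\|_{L^1}\lesssim N^{3/4}$, if $n\geq3$ and $T$ is arbitrary.
\end{enumerate}
\end{prop}

We first reduce the proof to the construction of a martingale, and then treat the two cases separately.

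\subsection{Chains of waves}
Let $\T=\R/2\pi\mathbb Z$, with its normalized measure. We write $\E$ for the mean over $\T^N$.

\begin{defn}
A wave is a function $W(\varphi)=\re\big((a,\Omega)e^{i\varphi}\big)$ on $\T$, where $a\in\R$ and the complex $m\times n$ matrix $\Omega$ satisfy
\begin{equation}\label{wave}
i\,\Omega\xi=a\,\tau(\xi)
\end{equation}
for a unit vector $\xi$, called its direction. A chain of length $N$ is a function $\Sigma=W_1+\dots+W_N$ on $\T^N$, where $W_k$ is a wave in the variable $\varphi_k$ whose parameters $\xi_k,a_k,\Omega_k$ are bounded Borel functions of $\varphi_1,\dots,\varphi_{k-1}$.
\end{defn}

\begin{lem}\label{realize}
Let $\Sigma$ be a chain, $U$ a Lipschitz map from $\R^{1+mn}$ to a Euclidean space, $E\subset\R^n$ a set of finite measure, and $\eta>0$. There is $X\in\cS_T$ such that
$$\int_{E^c}|X|\,dx<\eta,\qquad\Big|\int_EU(X)\,dx-|E|\,\E\,U(\Sigma)\Big|<\eta.$$
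\end{lem}

\begin{proof}
Consider first a single wave $W$. We claim that the $L^1$ distance from $\one_E(x)W(\lambda\xi\cdot x)$ to $\cS_T$ tends to $0$ as $\lambda\to\infty$. By density, we may replace $\one_E$ by a real function $\psi$ with $\widehat\psi\in C_c^\infty$. Let $f=a\psi e^{i\lambda\xi\cdot x}$, let $F^0=\Omega\psi e^{i\lambda\xi\cdot x}$, and
$$F_j:=F_j^0+\nabla\Delta^{-1}\big(\Lambda T_jf-\dv F_j^0\big).$$
For large $\lambda$, the real part of $(f,F)$ is in $\cS_T$. The Fourier transform of $F-F^0$ is $M(\zeta)\widehat\psi(\zeta-\lambda\xi)$, where $M$ is smooth and homogeneous of degree $0$, and $M(\xi)=0$ by \eqref{wave}. Since $M(\xi+\zeta/\lambda)\widehat\psi(\zeta)$ tends to $0$ in $C_c^\infty$, we have $\|F-F^0\|_{L^1}\to0$. This proves the claim.

We now argue by induction on the length $N$, the case $N=0$ being trivial. Write $\Sigma=W_1(\varphi_1)+\Sigma^{\varphi_1}$, where each $\Sigma^\varphi$ is a chain of length $N-1$. The function $u(\varphi):=\E\,U(W_1(\varphi)+\Sigma^\varphi)$ is bounded and Borel. Given $\delta>0$, we split $\T$ into nonempty Borel sets $I_1,\dots,I_r$ on which $W_1$ and $u$ oscillate by less than $\delta$, and we pick $\theta_i\in I_i$. Let
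$$E_i:=\{x\in E:\ \lambda\xi_1\cdot x\in I_i\bmod2\pi\}.$$
By the Riemann--Lebesgue lemma for bounded periodic functions, $|E_i|\to|E||I_i|$ as $\lambda\to\infty$. We fix $\lambda$ so large that $\sum_i\big||E_i|-|E||I_i|\big|<\delta$, and that some $X^0\in\cS_T$ is at $L^1$ distance less than $\delta$ from $\one_EW_1(\lambda\xi_1\cdot x)$.

Let $X^i$ be given by the induction hypothesis for the chain $\Sigma^{\theta_i}$, the map $U(W_1(\theta_i)+\cdot)$, the set $E_i$ and the tolerance $\delta/r$. Then $X:=X^0+X^1+\dots+X^r$ satisfies $\int_{E^c}|X|\leq2\delta$ and
$$\sum_i\int_{E_i}|X-W_1(\theta_i)-X^i|\,dx\leq(2+|E|)\delta.$$
Consequently
$$\int_EU(X)\,dx=\sum_i|E_i|\,u(\theta_i)+O(\delta)=|E|\,\E\,U(\Sigma)+O(\delta),$$
with constants independent of $\delta$.
\end{proof}

In both cases the first component of the chain will come from a Riesz product. Let
$$\varrho(\varphi):=1+\tfrac12\cos\varphi,\qquad z_0:=1,\qquad z_k:=\varrho(\varphi_1)\cdots\varrho(\varphi_k).$$
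Then $\E z_k=1$ and $z_k-z_{k-1}=\frac12z_{k-1}\cos\varphi_k$.

\begin{lem}\label{riesz}
Let $N$ be large and let $\Sigma$ be a chain of length $N$ with $a_k=\frac12z_{k-1}$ for all $k$. There is $X\in\cS_T$ that satisfies \eqref{levels} and $\|X\|_{L^1}\leq\E|\Sigma|+1$.
\end{lem}

\begin{proof}
The first component of $\Sigma$ is $z_N-1$. Let $\gamma<1$ be the mean of $\varrho^{1/2}$ and let $\lambda_N:=\gamma^{-N}$. For large $N$,
$$\E(z_N-\lambda_N)^+=1-\E\min(z_N,\lambda_N)\geq1-\lambda_N^{1/2}\gamma^N\geq\tfrac34.$$
We apply Lemma \ref{realize} to the unit cube $Q$, with $\eta<1/4$ and
$$U(f,F)=\big(|(f,F)|,\ (f+1)^-,\ (f+1-\lambda_N)^+\big).$$
The bound for $\|X\|_{L^1}$ follows. Moreover $f=\mu+\rho+\kappa$, where
$$\mu=(f+1)^+\one_Q,\qquad\rho=f\one_{Q^c}-(f+1)^-\one_Q,\qquad\kappa=-\one_Q.$$
We have $\cN\kappa\leq1$, $\|\rho\|<2\eta$ and $\int_{\{\mu>\lambda_N\}}\mu\,dx\geq1/2$. If $\eta$ is small enough, Lemma \ref{reverse} gives $d_k(\cN f)\geq c$ whenever $1\leq2^k\leq\lambda_N/C_0$.
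\end{proof}

\subsection{Proof in the case I: $n\geq2$ and $T=I$}
Let $p_0=0\in\R^n$. Given $p_{k-1}$, we choose in a Borel way a unit vector $\xi_k$ orthogonal to $p_{k-1}$, and we set
$$p_k:=p_{k-1}+\frac{\sin\varphi_k}{2\varrho(\varphi_k)}\,\xi_k.$$
By orthogonality $|p_k|^2\leq|p_{k-1}|^2+1$, so that $|p_N|\leq N^{1/2}$. We also have
$$z_kp_k-z_{k-1}p_{k-1}=\re(\Omega_ke^{i\varphi_k}),\qquad\Omega_k:=\tfrac12z_{k-1}(p_{k-1}-i\xi_k),$$
and $i\,\Omega_k\cdot\xi_k=\frac12z_{k-1}$. Hence $\Sigma:=(z_N-1,z_Np_N)$ is a chain as in Lemma \ref{riesz}, and $\E|\Sigma|\leq2+N^{1/2}$.

\subsection{Proof in the case II: $n\geq3$}
All vectors $p_k,q_k,\xi_k$ below lie in $\R^3\subset\R^n$. Let $\varsigma:=-i\tau$, and write $\varsigma(e_3)=s'-is''$ with $s',s''\in\R^m$. We start from $p_0=Me_1$ and $q_0=Me_2$, where $M:=N^{3/4}$, and we put
$$\delta_k^2:=|p_k-p_0|^2+|q_k-q_0|^2.$$
Let $\xi_k$ be a unit vector orthogonal to $p_{k-1}$ and $q_{k-1}$. We take their normalized cross product if $\delta_{k-1}\leq M/10$, and make any Borel choice otherwise. In both cases
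\begin{equation}\label{tilt}
|\xi_k-e_3|\lesssim\delta_{k-1}/M.
\end{equation}
Then we set
$$p_k:=p_{k-1}+\frac{\cos\varphi_k}{2\varrho(\varphi_k)}\,\xi_k,\qquad q_k:=q_{k-1}+\frac{\sin\varphi_k}{2\varrho(\varphi_k)}\,\xi_k.$$
For the probability measure with density $z_N$ on $\T^N$, the pair $(p_k,q_k)$ is a martingale with increments of length at most $1$. Therefore $\E(z_k\delta_k^2)\leq k$, and
\begin{equation}\label{sqrt}
\E(z_k\delta_k)\leq N^{1/2},\qquad 0\leq k\leq N.
\end{equation}
The matrices $Y_k:=z_k(s'\otimes p_k+s''\otimes q_k)$ satisfy $Y_{k-1}\xi_k=0$ and
$$Y_k-Y_{k-1}=\re\Big(\tfrac12\big(Y_{k-1}+z_{k-1}\,\varsigma(e_3)\otimes\xi_k\big)e^{i\varphi_k}\Big).$$
We define a chain $\Sigma$ by taking
$$a_k:=\tfrac12z_{k-1},\qquad\Omega_k:=\tfrac12\big(Y_{k-1}+z_{k-1}\,\varsigma(\xi_k)\otimes\xi_k\big),$$
for which \eqref{wave} holds. Since $\varsigma$ is Lipschitz on the sphere, the matrix component of $\Sigma$ differs from $Y_N-Y_0$ by at most $C\sum_kz_{k-1}|\xi_k-e_3|$. By \eqref{tilt} and \eqref{sqrt},
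$$\E|\Sigma|\lesssim M+N^{1/2}+N^{3/2}/M\lesssim N^{3/4}.$$
Together with Lemma \ref{riesz}, this ends the proof of Proposition \ref{examples}.

\begin{proof}[Proof of Theorem \ref{main1} (2)]
The integrable annihilating fields form a closed subspace $\mathcal A$ of $L^1$. For $1\leq q<2$ and $j\geq1$, the set
$$\mathcal A_{q,j}:=\{X\in\mathcal A:\ \|\cN f\|_{1,q}\leq j\}$$
is closed, by Fatou's lemma. If it had an interior point, the quasi-triangle inequality would give a bound $\|\cN f\|_{1,q}\leq C_q\|X\|_{L^1}$ on $\mathcal A$. By Proposition \ref{examples} (I) we would get $N^{1/q}\leq C'_qN^{1/2}$ for all large $N$, which is absurd. By Baire's theorem, the sets $\mathcal A_{q,j}$ with $q$ rational do not cover $\mathcal A$.
\end{proof}

\section{Duality}

Recall that $\cH^1$ is the dual of $VMO$ \cite{CW}. Hence the functions $f$ of Proposition \ref{examples} satisfy
\begin{equation}\label{norming}
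\sup\Big\{\int bf\,dx:\ b\in C_c^\infty,\ \|b\|_{BMO}\leq1\Big\}\geq c\|\cN f\|_{L^1}\geq cN.
\end{equation}
We identify $1$-forms with vector fields. Pairings with closed forms are computed as follows.

\begin{lem}\label{pairing}
Let $(f,F)\in\cS_T$ and let $G$ be a bounded closed $1$-form. Then
$$\int G\cdot RT_jf\,dx=-\int G\cdot F_j\,dx.$$
\end{lem}

\begin{proof}
By \eqref{system}, the field $Y:=F_j+RT_jf$ is divergence free. Its Fourier transform is in $C_c^\infty(\R^n\setminus\{0\})$. Hence $Y_i=\sum_k\partial_kM_{ik}$, where $M_{ik}=\Delta^{-1}(\partial_kY_i-\partial_iY_k)$ is an antisymmetric matrix of Schwartz functions. Since $\partial_kG_i=\partial_iG_k$, we get $\int G\cdot Y\,dx=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
(1) Let $X=(f,F)$ be given by Proposition \ref{examples} (I), and let $(g,G)\in\cH^\infty$. Bounded harmonic functions are the Poisson integrals of their boundary values, so that $\partial_t(P_t*G)=-\nabla_x(P_t*g)$. We test this identity at $t=1$ against the Schwartz field $Y$ defined by $\Lambda P_1*Y=F$, with $\widehat Y$ vanishing near $0$. As $\dv(P_1*Y)=f$, we obtain $\int(gf+G\cdot F)\,dx=0$. Hence, for $b\in C_c^\infty$,
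$$\int bf\,dx=\int\big((b-g)f-G\cdot F\big)dx\lesssim N^{1/2}\,\|(b,0)-(g,G)\|_{L^\infty}.$$
By \eqref{norming}, the supremum in the statement is at least $cN^{1/2}$ for every large $N$.

(2) Suppose that every $b\in VMO$ has a decomposition \eqref{FS} with $G$ closed. The triples $(b,g,G)$ that satisfy these conditions form a Banach space, which projects onto $VMO$. By the open mapping theorem, we can then choose $\|g\|_\infty+\|G\|_\infty\lesssim\|b\|_{BMO}$. For the same $X$ as above, Lemma \ref{pairing} gives
$$\int bf\,dx=\int(gf-G\cdot Rf)\,dx=\int(gf+G\cdot F)\,dx\lesssim N^{1/2}\|b\|_{BMO}.$$
This contradicts \eqref{norming} for large $N$.

(3) For $b\in VMO$, the form $Rb$ is closed and has coefficients in $BMO$. Suppose that it can always be written $\sum_jT_j\omega_j$, with the $\omega_j$ bounded and closed. As before, we can choose $\sum_j\|\omega_j\|_\infty\lesssim\|b\|_{BMO}$. Let $(f,F)$ be given by Proposition \ref{examples} (II) for the adjoint family $(T_1^*,\dots,T_m^*)$. By Lemma \ref{pairing},
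$$\int bf\,dx=\langle Rb,Rf\rangle=\sum_j\int\omega_j\cdot RT_j^*f\,dx=-\sum_j\int\omega_j\cdot F_j\,dx\lesssim N^{3/4}\|b\|_{BMO},$$
which again contradicts \eqref{norming}.
\end{proof}

\end{document}
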